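\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[small,compact]{titlesec}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Par}[1]{\left(#1\right)}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\mus}{\mu^*}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\mb}{\mathbf{B}}
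\newcommand{\mc}{\mathbf{C}}
\newcommand{\mg}{\mathbf{G}}
\newcommand{\mh}{\mathbf{H}}
\newcommand{\mj}{\mathbf{J}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\mq}{\mathbf{Q}}
\newcommand{\my}{\mathbf{Y}}
\newcommand{\mproj}{\mathbf{P}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\mzero}{\mathbf{0}}
\newcommand{\SIFT}{\mathsf{SIFT}}
\newcommand{\QSIFT}{\mathsf{QuantileSIFT}}
\newcommand{\Cluster}{\mathsf{Cluster}}
\newcommand{\ListMean}{\mathsf{ListMean}}

\title{List-Decodable Mean Estimation in Nearly-PCA Time\\ with a Single Filtering Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list-decodable mean estimation, an $\alpha$ fraction of $n$ points in $\R^d$ come from a distribution with covariance at most the identity, and the rest are arbitrary. Diakonikolas, Kane, Kongsgaard, Li, and Tian showed how to compute $O(1/\alpha)$ candidates, one of which is within the optimal distance $O(1/\sqrt{\alpha})$ of the mean, in time $\tO(nd/\alpha+\alpha^{-6})$. Their proof accelerates a slow filter by developing matrix multiplicative weights for Ky Fan norms. We give a short proof of their theorem, and obtain the better runtime $\tO(nd/\alpha)$ for every $\alpha$.

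Our algorithm repeats one step: run block power iteration from a Gaussian matrix, and downweight points by their whitened scores in the resulting subspace. We show that, with the step size set at a quantile of the scores, this loop stops after polylogarithmically many iterations. The analysis follows one potential, an expected log-determinant, whose decrease comes from the Efron--Stein inequality applied to leverage scores.
\end{abstract}

\section{Introduction}\label{sec:intro}

When inliers make up only an $\alpha\le\frac12$ fraction of a dataset, their mean is not identifiable, because the outliers can form $1/\alpha-1$ equally plausible clusters. One can still ask for a short list of candidates containing a good estimate. Charikar, Steinhardt, and Valiant \cite{CSV17} gave the first polynomial-time algorithm for this task, which is called \emph{list-decodable mean estimation}. For inliers with covariance at most $\sigma^2\id$, the best error attainable with a list of size $O(1/\alpha)$ is $\Theta(\sigma/\sqrt\alpha)$ \cite{DKS18}.

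The problem includes clustering a separated mixture of $k=1/\alpha$ distributions, for which the classical method is a $k$-dimensional principal component analysis ($k$-PCA), costing $\tO(ndk)$ time \cite{VW04}.\footnote{The notation $\tO$ suppresses logarithmic factors in $n$, $d$, and the inverse failure probability.} Diakonikolas, Kane, Kongsgaard, Li, and Tian \cite{DKKLT21} attained the optimal error in this much time, plus an additive $\tO(k^6)$. They begin with a simple filter, $\SIFT$, which performs one $k$-PCA per iteration but may need $n$ iterations. Most of their paper is devoted to cutting down the number of iterations. This takes a Ky Fan norm version of matrix multiplicative weights (MMW), a divergence bound derived from Hessians of spectral functions, approximate Bregman projections, and three nested loops with restarts. The slow filter is then run on a held-out sample, which causes the additive term. This suggests a question.
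\[\text{\emph{Can the simple filter be made fast without any of this machinery?}}\]

\subsection{Our results}\label{ssec:results}

We show that it can. It suffices to change the step size of the filter, and to make use of the randomness that is already present in its $k$-PCA subroutine.

\begin{theorem}[informal, cf.\ Theorem~\ref{thm:main}]\label{thm:informal}
Let $\alpha\in(0,\frac12]$, and let $\mathcal D$ be a distribution on $\R^d$ with mean $\mus$ and covariance at most $\sigma^2\id$. Suppose that $\alpha n\ge d$ out of $n$ given points are independent draws from $\mathcal D$. There is an algorithm that runs in time $\tO(nd/\alpha)$ and returns $O(1/\alpha)$ vectors, one of which is within $O(\sigma/\sqrt\alpha)$ of $\mus$ with high probability.
\end{theorem}

The formal statement has the same hypothesis, list size $2/\alpha$, and error rate as the main theorem of \cite{DKKLT21} (Theorem 4 of the arXiv version). That theorem takes $n=\Theta(d/\alpha)$ and $1/\alpha=o(d)$, and for failure probability $\delta$ its runtime is
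\[O\Par{\frac{nd}{\alpha}\log^2(d)\log^3\Par{\frac d\delta}\log\Par{\frac1\alpha}+\frac1{\alpha^6}\log^4\Par{\frac d\delta}}.\]
In the same regime ours is $O(\frac{nd}{\alpha}\log(d)\log^2(\frac d\delta))$. Thus it also implies the second result of \cite{DKKLT21}, which gives up a logarithmic factor in accuracy to remove the additive term. We need no held-out sample and no separate algorithm for $1/\alpha=\Omega(d)$.

Beyond elementary linear algebra and probability, the proof of Theorem~\ref{thm:main} uses only the Efron--Stein inequality. As in \cite{DKKLT21}, a concentration bound of \cite{CSV17} converts the sampling model into a deterministic hypothesis.

\subsection{Related work}\label{ssec:related}

\textbf{List-decodable mean estimation.} The multi-filter of \cite{DKS18,DKK20} was the first spectral approach. Cherapanamjeri, Mohanty, and Yau \cite{CMY20} obtained the optimal error in time $\tO(nd)\cdot\mathrm{poly}(1/\alpha)$ using generalized packing semidefinite programs. After \cite{DKKLT21}, the same authors reached time $O(n^{1+\epsilon}d)$ for any fixed $\epsilon>0$, with error larger by a factor $\log(1/\alpha)$ \cite{DKKLT22}. Recently, Chen, Sridharan, and Steurer \cite[Section 11.4]{CSS26} gave a simple sum-of-squares algorithm with optimal error and polynomial runtime. None of these works yields the main theorem of \cite{DKKLT21}, and we are aware of no other proof of it.

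\textbf{Ideas we borrow.} From \cite{DKKLT21} we take the plan of finding an $O(1/\alpha)$-dimensional subspace near the mean, the whitened scores, the way the inliers' scores are bounded, and the greedy clustering step. Filtering along Gaussian vectors multiplied by a matrix power, with the trace of a matrix power as the potential, was introduced in \cite{DKKLT22} and developed in \cite{DKPP22} as an alternative to the MMW filter of \cite{DHL19}. Our potential is a $k$-dimensional counterpart of theirs. The comparison \eqref{eq:eig} below is an eigenvalue-by-eigenvalue form of a trace inequality that \cite{DKKLT22} takes from \cite{JLT20}. Downweighting rows of large leverage is familiar from \cite{CLMMPS15}, and leave-one-out analysis of random projections from, e.g., \cite{DLLM20}. The analysis of power iteration in Section~\ref{sec:pca} is standard \cite{HMT11,MM15}. Our contribution is the termination argument of Section~\ref{sec:fast}, along with the update rule that enables it.

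\subsection{Technical overview}\label{ssec:overview}

\paragraph{A safe step that removes most of the score.} Let $\mm$ be the weighted second moment matrix of the data, and let $k=\Theta(1/\alpha)$. We draw a $d\times k$ Gaussian matrix $\mg$ and score each point by its whitened squared length in the span of $\mm^q\mg$, where $q$ is logarithmic. The weighted scores sum to $k$. If $\mm$ is large throughout this span, the inliers contribute $O(1)$ to the sum. We can then remove all but $k/25$ of the score, with the inliers bearing at most an $\alpha/2$ share of the lost weight. Hence half of the inlier weight survives any number of steps. If $\mm$ is small somewhere in the span, then it is small on the orthogonal complement, and the span passes close to $\mus$.

\paragraph{Progress against a fresh subspace.} The step shrinks $\mm$ on the subspace that was drawn. We need it to shrink $\mm$ on the \emph{next} subspace as well, so our potential is the expectation of $\log\det(\mh^\top\mm^{2q+1}\mh)$ over a fresh Gaussian matrix $\mh$. By the AM--GM inequality, the potential falls by $\Omega(k)$ if the step removes a constant fraction of the scores defined by $\mh$. It therefore suffices that two independent score vectors overlap substantially. Weighted scores are the leverage scores of a matrix with independent Gaussian columns, and the Efron--Stein inequality reduces their overlap to the case of one column, which is a one-line computation. The argument is indifferent to whether the top $k$ eigenvalues are of comparable size. This is why we never restart or set directions aside, and why the final subspace has dimension $O(k)$.

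\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Logarithms are natural, $\norm{\cdot}$ is the Euclidean or operator norm, and $\inprod{\ma}{\mb}=\Tr(\ma^\top\mb)$. The eigenvalues of a symmetric matrix are $\lambda_1\ge\lambda_2\ge\cdots$, and $\preceq$ is the Loewner order. We write $\Span(\my)$ for the column span of $\my$, and $\mproj_V$ for the orthogonal projection onto a subspace $V$. A \emph{Gaussian matrix} is a $d\times k$ matrix of independent standard normal entries. Runtimes count exact real arithmetic operations and random draws.

\emph{Weights} on points $X_1,\dots,X_n\in\R^d$ are vectors $w\in[0,\frac1n]^n$. We let $w(S):=\sum_{i\in S}w_i$, and
\[\mm_w:=\sum_{i\in[n]}w_iX_iX_i^\top.\]
This matrix is neither centered nor normalized, so $w'\le w$ implies $\mm_{w'}\preceq\mm_w$.

\subsection{Useful facts}

The first fact is Jensen's inequality in an eigenbasis of $\mm$.

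\begin{fact}\label{fact:jensen}
For $\mm\succeq\mzero$, $z\ne0$, and $0<a\le b$, we have $\big(z^\top\mm^az/\norm{z}^2\big)^{1/a}\le\big(z^\top\mm^bz/\norm{z}^2\big)^{1/b}$.
\end{fact}

\begin{fact}[Efron--Stein, {\cite[Theorem 3.1]{BLM13}}]\label{fact:es}
Let $f$ be a square-integrable function of $k$ independent random vectors, and let $\Var_j$ denote variance conditional on all but the $j$th. Then $\Var f\le\sum_{j\in[k]}\E\Var_jf$.
\end{fact}

We also need the usual guarantee of block power iteration, which we prove in Section~\ref{sec:pca}.

\begin{proposition}\label{prop:pca}
Let $\mm\succeq\mzero$ have rank at least $k$, let $q\ge1$ be an integer, and let $V=\Span(\mm^q\mg)$ for a Gaussian matrix $\mg$. With probability at least $1-2d\cdot2^{-q/3}$, all unit vectors $v\in V$ and $u\perp V$ satisfy $v^\top\mm v\ge\frac12\lambda_k(\mm)$ and $u^\top\mm u\le2\lambda_k(\mm)$.
\end{proposition}

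\subsection{List-decodable mean estimation}

The input is a parameter $\alpha\in(0,1]$ and a dataset $T=\{X_i\}_{i\in[n]}\subset\R^d$, with $n\ge2$, obeying the following condition.

\begin{assumption}\label{assume:s}
There are $\mus\in\R^d$ and $S\subseteq[n]$ with $s:=|S|/n\ge\alpha$ such that
\[\frac1{|S|}\sum_{i\in S}(X_i-\mus)(X_i-\mus)^\top\preceq\id.\]
\end{assumption}

Since $S$ is nonempty, we may assume that $\alpha\ge1/n$. Throughout, $k:=\lceil100/\alpha\rceil$, so $k=O(n)$. The assumption has two immediate consequences: for all $i\in S$ and all weights $w$,
\begin{equation}\label{eq:inliers}
\norm{X_i-\mus}\le\sqrt n,\qquad\sum_{j\in S}w_j(X_j-\mus)(X_j-\mus)^\top\preceq s\id.
\end{equation}

\begin{proposition}[{\cite[Proposition 1.1]{CSV17}}]\label{prop:csv}
Draw $m\ge d$ independent samples from a distribution on $\R^d$ with mean $\mus$ and covariance at most $\sigma^2\id$. With probability at least $1-e^{-m/64}$, some set $S$ of at least $m/2$ of them satisfies $\frac1{|S|}\sum_{i\in S}(X_i-\mus)(X_i-\mus)^\top\preceq24\sigma^2\id$.
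\end{proposition}

So in the setting of Theorem~\ref{thm:informal}, after dividing the data by $\sigma\sqrt{24}$, Assumption~\ref{assume:s} holds with parameter $\alpha/2$, except with probability $e^{-\alpha n/64}$. We work under Assumption~\ref{assume:s} from now on.

\section{Filtering in $k$ dimensions: $\QSIFT$}\label{sec:filter}

We define and analyze one filtering step in Section~\ref{ssec:step}, and state the loop in Section~\ref{ssec:loop}.

\subsection{One filtering step}\label{ssec:step}

Fix weights $w$, and a matrix $\my\in\R^{d\times k}$ with $\my^\top\mm_w\my\succ\mzero$. Define the \emph{scores}
\begin{equation}\label{eq:scores}
\tau_i:=X_i^\top\mq X_i,\quad\text{where }\mq:=\my(\my^\top\mm_w\my)^{-1}\my^\top.
\end{equation}
Note that $\mq\mm_w\mq=\mq$ and $\sum_iw_i\tau_i=\inprod{\mq}{\mm_w}=k$. Our update is
\begin{equation}\label{eq:update}
w_i':=w_i\max\Par{0,\,1-\frac{\tau_i}{\theta}},\quad\text{where }\theta>0\text{ is the least number with }\sum_{i:\,\tau_i\le\theta}w_i\tau_i\ge\frac k{25}.
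\end{equation}
The filter of \cite{DKKLT21} takes $\theta$ to be the largest score instead.

\begin{lemma}\label{lem:step}
The update \eqref{eq:update} satisfies $\sum_iw_i'\tau_i\le k/25$. If moreover $\my^\top(\mm_w-100\id)\my\succ\mzero$, then
\[\sum_{i\in S}(w_i-w_i')\le\frac s2\sum_{i\in[n]}(w_i-w_i').\]
\end{lemma}
\begin{proof}
Only points with $\tau_i<\theta$ keep any weight, so the first claim follows from the minimality of $\theta$.

For the second, we may assume that $w(S)>0$. Let $m:=\sum_{i\in S}w_iX_i/w(S)$ and $a:=\sqrt{w(S)}\,m$. Second moments are smallest about the mean, so \eqref{eq:inliers} gives
\[\sum_{i\in S}w_iX_iX_i^\top=aa^\top+\sum_{i\in S}w_i(X_i-m)(X_i-m)^\top\preceq aa^\top+s\id.\]
The equality also shows that $aa^\top\preceq\mm_w$. Hence $(a^\top\mq a)^2\le a^\top\mq\mm_w\mq a=a^\top\mq a$, that is, $a^\top\mq a\le1$. The hypothesis on $\my$ gives $\Tr\mq=\inprod{(\my^\top\mm_w\my)^{-1}}{\my^\top\my}\le k/100$. Since $sk\ge100$,
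\[\sum_{i\in S}w_i\tau_i\le a^\top\mq a+s\Tr\mq\le1+\frac{sk}{100}\le\frac{sk}{50}.\]
Each point loses weight at most $w_i\tau_i/\theta$, with equality when $\tau_i\le\theta$. So $S$ loses at most $sk/(50\theta)$, while the whole dataset loses at least $k/(25\theta)$.
\end{proof}

The next lemma explains why retaining half of the inlier weight is enough.

\begin{lemma}\label{lem:close}
Suppose that $w(S)\ge s/2$, and that $u^\top\mm_wu\le400$ for every unit vector $u$ orthogonal to a subspace $V$. Then $\dist(\mus,V)\le41/\sqrt\alpha$.
\end{lemma}
\begin{proof}
For every such $u$, by \eqref{eq:inliers},
\[\frac s2\inprod{u}{\mus}^2\le\sum_{i\in S}w_i\inprod{u}{\mus}^2\le2\sum_{i\in S}w_i\inprod{u}{X_i}^2+2\sum_{i\in S}w_i\inprod{u}{X_i-\mus}^2\le800+2s.\]
Thus $\dist(\mus,V)^2\le1604/\alpha$.
\end{proof}

\subsection{The algorithm}\label{ssec:loop}

We state the loop under a crude bound on the mean, which Section~\ref{sec:cleanup} removes.

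\begin{assumption}\label{assume:norm}
The vector in Assumption~\ref{assume:s} satisfies $\norm{\mus}\le5\sqrt n$.
\end{assumption}

\begin{algorithm}[ht]
\caption{$\QSIFT(T,\delta)$}\label{alg:filter}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $T$ satisfying Assumptions~\ref{assume:s} and~\ref{assume:norm}, and $\delta\in(0,1)$
\STATE \textbf{if} $k>d$ \textbf{then return} $\R^d$
\STATE $q\gets\lceil C\log\frac{nd}\delta\rceil$ for a large constant $C$, \ $p\gets2q+1$, \ $N\gets\lceil25p\log(36n)+25\log\frac2\delta\rceil$
\STATE $w_i\gets\frac1n$ if $\norm{X_i}\le6\sqrt n$, and $w_i\gets0$ otherwise
\FOR{$t=0,1,\dots,N$}
\STATE $\my\gets\mm_w^q\mg$, for a fresh Gaussian matrix $\mg$
\STATE \textbf{if} $\my^\top(\mm_w-100\id)\my$ is not positive definite \textbf{then return} $\Span(\my)$
\STATE $w\gets w'$, as defined by \eqref{eq:scores} and \eqref{eq:update}
\ENDFOR
\RETURN $\{0\}$ \quad (failure)
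\end{algorithmic}
\end{algorithm}

By \eqref{eq:inliers} and Assumption~\ref{assume:norm}, initially $w(S)=s$. At most one unit of weight is ever removed, so summing Lemma~\ref{lem:step} over the iterations shows that
\begin{equation}\label{eq:invariant}
w(S)\ge s/2\quad\text{throughout Algorithm~\ref{alg:filter}.}
\end{equation}

\section{Fast termination}\label{sec:fast}

Section~\ref{ssec:overlap} shows that independently drawn scores overlap. Section~\ref{ssec:potential} converts this into the decrease of a potential, and Section~\ref{ssec:guarantee} completes the analysis of $\QSIFT$.

\subsection{Overlap of leverage scores}\label{ssec:overlap}

The \emph{leverage scores} of a matrix $\ma\in\R^{n\times k}$ of rank $k$ are the diagonal entries $\ell_1,\dots,\ell_n$ of the projection $\ma(\ma^\top\ma)^{-1}\ma^\top$ onto $\Span(\ma)$. They are nonnegative and sum to $k$.

\begin{lemma}\label{lem:overlap}
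Let the columns of $\ma\in\R^{n\times k}$ be independent centered Gaussian vectors, with arbitrary covariances, and suppose that $\ma$ has rank $k$ almost surely. Then
\[\sum_{i\in[n]}\Par{\E\sqrt{\ell_i}}^2\ge\frac{4k}{\pi^2}\ge\frac{2k}5.\]
\end{lemma}
\begin{proof}
First consider one centered Gaussian vector $y$, almost surely nonzero. Let $r_i:=|y_i|/\norm{y}$, $\sigma_i^2:=\E y_i^2$, and $\sigma^2:=\sum_i\sigma_i^2$. Two applications of Cauchy--Schwarz give
\[\frac2\pi\sigma_i^2=(\E|y_i|)^2\le\E r_i\cdot\E\big[|y_i|\norm{y}\big]\le\E r_i\cdot\sigma_i\sigma.\]
So $\E r_i\ge\frac2\pi\cdot\frac{\sigma_i}\sigma$. As $\sum_ir_i^2=1$, we obtain $\sum_i\Var r_i\le1-4/\pi^2$.

Now condition on all columns of $\ma$ except the $j$th, and let $\mproj$ be the projection onto their span. Let $y$ be the image of column $j$ under $\id-\mproj$, which is conditionally a centered Gaussian vector. The projection onto $\Span(\ma)$ is $\mproj+yy^\top/\norm{y}^2$, so $\sqrt{\ell_i}=\sqrt{\mproj_{ii}+r_i^2}$. This is a $1$-Lipschitz function of $r_i$, and hence
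\[\sum_i\Var_j\sqrt{\ell_i}\le\sum_i\Var_jr_i\le1-\frac4{\pi^2}.\]
By Fact~\ref{fact:es}, $\sum_i\Var\sqrt{\ell_i}\le k(1-4/\pi^2)$. Subtracting this from $\sum_i\E\ell_i=k$ proves the lemma.
\end{proof}

\subsection{The potential}\label{ssec:potential}

Let $k\le d$. For a $d\times d$ matrix $\mc\succeq\mzero$ and a Gaussian matrix $\mh$, define
\[F(\mc):=\exp\Par{\frac1k\,\E\log\det(\mh^\top\mc\mh)},\]
with $\exp(-\infty)=0$. Our potential is $F(\mm_w^p)$.

\begin{lemma}\label{lem:f}
$F(\mc)$ is a nondecreasing function of the eigenvalues of $\mc$, and $\frac14\lambda_k(\mc)\le F(\mc)\le\Tr\mc$.
\end{lemma}
\begin{proof}
By rotational invariance we may take $\mc$ diagonal and sorted, and then monotonicity is clear. AM--GM and Jensen's inequality give $F(\mc)\le\frac1k\E\Tr(\mh^\top\mc\mh)=\Tr\mc$. For the lower bound, $\mh^\top\mc\mh\succeq\lambda_k(\mc)\mh_1^\top\mh_1$, where $\mh_1$ is the top $k\times k$ block of $\mh$. By Gram--Schmidt, $\det(\mh_1)^2$ is a product of variables with laws $\chi^2_1,\dots,\chi^2_k$. Finally, $\E\log\chi_j^2\ge\E\log\chi_1^2=-1.27\ldots>-\log4$.
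\end{proof}

\begin{lemma}\label{lem:decrease}
Suppose that $\rank\mm_w\ge k$. Let $p=2q+1$, let $\my=\mm_w^q\mg$ for a Gaussian matrix $\mg$, and let $w'$ be given by \eqref{eq:scores} and \eqref{eq:update}. Then
\[\E_{\mg}\,F(\mm_{w'}^p)\le\frac{24}{25}F(\mm_w^p).\]
\end{lemma}
\begin{proof}
Write $\mm:=\mm_w$ and $\mm':=\mm_{w'}\preceq\mm$. Almost surely $\my^\top\mm\my=\mg^\top\mm^p\mg\succ\mzero$, so $w'$ is defined. Let $\mh$ be an independent Gaussian matrix, and let $\widetilde\tau_i$ be the scores \eqref{eq:scores} for the weights $w$ and the matrix $\mm^q\mh$.

\emph{Comparing eigenvalues.} We claim that for every $j\in[d]$,
\begin{equation}\label{eq:eig}
\lambda_j(\mm')^p\le\lambda_j(\mm^q\mm'\mm^q).
\end{equation}
Let $\lambda:=\lambda_j(\mm')$, which we may assume is positive, and let $E$ be the span of the top $j$ eigenvectors of $\mm'$. For a unit vector $u\in E$, the vector $y:=(\mm')^{1/2}u$ lies in $E$. Therefore $\norm{y}^2\ge\lambda$ and $y^\top\mm y\ge y^\top\mm'y\ge\lambda\norm{y}^2$, and Fact~\ref{fact:jensen} gives $y^\top\mm^{2q}y\ge\lambda^{2q}\norm{y}^2\ge\lambda^p$. By the Courant--Fischer theorem, the $j$th eigenvalue of $(\mm')^{1/2}\mm^{2q}(\mm')^{1/2}$ is at least $\lambda^p$. This matrix has the same spectrum as $\mm^q\mm'\mm^q$, which proves \eqref{eq:eig}.

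\emph{From determinants to scores.} Let $\mb:=\mh^\top\mm^p\mh$ and $\mb':=\mh^\top\mm^q\mm'\mm^q\mh$. Applying AM--GM to the eigenvalues of $\mb^{-1/2}\mb'\mb^{-1/2}$,
\[\Par{\frac{\det\mb'}{\det\mb}}^{1/k}\le\frac1k\Tr(\mb^{-1}\mb')=\frac1k\sum_iw_i'\widetilde\tau_i.\]
Take logarithms, average over $\mh$, and use Jensen's inequality. Together with \eqref{eq:eig} and Lemma~\ref{lem:f}, this gives
\begin{equation}\label{eq:drop}
F\big((\mm')^p\big)\le F(\mm^q\mm'\mm^q)\le F(\mm^p)\cdot\frac1k\,\E_{\mh}\sum_iw_i'\widetilde\tau_i.
\end{equation}

\emph{Removing the fresh scores.} Let $\ma\in\R^{n\times k}$ have $i$th row $\sqrt{w_i}\,X_i^\top\mm^q\mg$. Its columns are independent centered Gaussian vectors, and $\ma^\top\ma=\my^\top\mm\my$, so its leverage scores are $\ell_i=w_i\tau_i$. The vector with entries $\widetilde\ell_i:=w_i\widetilde\tau_i$ is an independent copy of $\ell$. Write $w_i'=\rho_iw_i$ with $\rho_i\in[0,1]$. Lemma~\ref{lem:step} says that $\sum_i\rho_i\ell_i\le k/25$. Splitting $1=\rho_i+(1-\rho_i)$ and applying Cauchy--Schwarz to each part,
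\[\sum_i\sqrt{\ell_i\widetilde\ell_i}\le\sqrt{k\sum_i\rho_i\ell_i}+\sqrt{k\sum_i(1-\rho_i)\widetilde\ell_i}\le\frac k5+\sqrt{k\sum_i(1-\rho_i)\widetilde\ell_i}.\]
By independence and Lemma~\ref{lem:overlap}, the left side has expectation at least $2k/5$. Jensen's inequality then yields $\E\sum_i(1-\rho_i)\widetilde\ell_i\ge k/25$. Equivalently, $\E\sum_iw_i'\widetilde\tau_i\le24k/25$, and averaging \eqref{eq:drop} over $\mg$ finishes the proof.
\end{proof}

\subsection{Analysis of $\QSIFT$}\label{ssec:guarantee}

\begin{proposition}\label{prop:filter}
Algorithm~\ref{alg:filter} returns a subspace $V$ of dimension at most $k$, in time $O(ndk\log(n)\log^2\frac{nd}\delta)$. Under Assumptions~\ref{assume:s} and~\ref{assume:norm}, $\dist(\mus,V)\le41/\sqrt\alpha$ with probability at least $1-\delta$.
\end{proposition}
\begin{proof}
We may assume that $k\le d$.

\emph{Termination guarantee.} Let $\Phi_t$ be $F(\mm_w^p)$ at the start of iteration $t$, and zero if that iteration is not reached. An iteration with $\rank\mm_w<k$ always returns. In any other iteration, $\Phi_{t+1}\le F(\mm_{w'}^p)$ whether or not the algorithm returns. So Lemma~\ref{lem:decrease} gives $\E\Phi_{t+1}\le\frac{24}{25}\E\Phi_t$. By Lemma~\ref{lem:f}, $\Phi_0\le(\Tr\mm_w)^p\le(36n)^p$ for the initial weights, and hence $\E\Phi_N\le e^{-N/25}(36n)^p\le\delta/2$.

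If the algorithm does not return in the loop, then $\lambda_k(\mm_w)>100$ at the start of iteration $N$, and Lemma~\ref{lem:f} gives $\Phi_N\ge1$. By Markov's inequality this has probability at most $\delta/2$.

\emph{Correctness guarantee.} Since $N=O(q^2)$, a large enough $C$ ensures that $(N+1)\cdot2d\cdot2^{-q/3}\le\delta/2$. So, except with probability $\delta/2$, the conclusion of Proposition~\ref{prop:pca} holds in every iteration with $\rank\mm_w\ge k$. Consider the iteration that returns $V=\Span(\my)$. If $\rank\mm_w<k$, then almost surely $V$ is the range of $\mm_w$, and $u^\top\mm_wu=0$ for all $u\perp V$. Otherwise $\my$ almost surely has rank $k$, so some unit vector $v\in V$ has $v^\top\mm_wv\le100$. Proposition~\ref{prop:pca} then gives $\lambda_k(\mm_w)\le200$, and $u^\top\mm_wu\le400$ for all unit vectors $u\perp V$. In both cases, Lemma~\ref{lem:close} and \eqref{eq:invariant} bound $\dist(\mus,V)$.

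\emph{Complexity guarantee.} We never form $\mm_w$, but multiply it by a $d\times k$ matrix in time $O(ndk)$. Computing $\my$ thus costs $O(ndkq)$. The definiteness test and the scores cost $O(ndk+dk^2+nk^2+k^3)=O(ndk)$, and sorting the scores to find $\theta$ costs $O(n\log n)$. There are $N+1=O(q\log n)$ iterations.
\end{proof}

\section{Cleanup}\label{sec:cleanup}

It remains to remove Assumption~\ref{assume:norm} and to turn a subspace into a list. One greedy routine, taken from the post-processing step of \cite{DKKLT21}, does both jobs.

\subsection{Greedy clustering}

Given points $Z_1,\dots,Z_n\in\R^d$, the routine $\Cluster(\{Z_i\},r,\beta,\delta)$ starts from an empty list $L$ and examines $\lceil\frac1\beta\log\frac1\delta\rceil$ independent, uniformly random points. It adds the examined point to $L$ if at least $\beta n$ of the $Z_i$ are within $2r$ of it, and no member of $L$ is within $4r$ of it.

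\begin{lemma}\label{lem:cluster}
For $\delta\le\frac13$, $\Cluster$ runs in time $O(\frac{nd}\beta\log\frac1\delta)$ and returns at most $1/\beta$ points. If at least $\beta n$ of the $Z_i$ are within $r$ of some $c\in\R^d$, then with probability at least $1-\delta$ a member of $L$ is within $5r$ of $c$.
\end{lemma}
\begin{proof}
Each examination takes time $O(nd)$. The balls of radius $2r$ about members of $L$ are disjoint, and each holds at least $\beta n$ points, so $|L|\le1/\beta$. With probability at least $1-\delta$, some examined point is within $r$ of $c$. Its ball of radius $2r$ holds at least $\beta n$ points, so it either joins $L$ or is within $4r$ of a member.
\end{proof}

\subsection{Putting it all together}

\begin{algorithm}[ht]
\caption{$\ListMean(T,\delta)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $T=\{X_i\}_{i\in[n]}$ satisfying Assumption~\ref{assume:s}, and $\delta\in(0,1)$
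\STATE $U\gets$ the linear span of $\Cluster(T,\sqrt n,\alpha,\delta/3)$
\STATE $V\gets\QSIFT(\{(\id-\mproj_U)X_i\},\delta/3)$, \ $W\gets U+V$
\RETURN $\Cluster(\{\mproj_WX_i\},15/\sqrt\alpha,\alpha/2,\delta/3)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{assume:s}, Algorithm~\ref{alg:main} returns a list $L$ with $|L|\le2/\alpha$ such that, with probability at least $1-\delta$,
\[\min_{\mu\in L}\norm{\mu-\mus}\le\frac{86}{\sqrt\alpha}.\]
Its runtime is
\[O\Par{\frac{nd}\alpha\log(n)\log^2\Par{\frac{nd}\delta}}.\]
\end{theorem}
\begin{proof}
\emph{Correctness guarantee.} The list size is given by Lemma~\ref{lem:cluster}. Each of the three calls below fails with probability at most $\delta/3$, given that the earlier ones succeed.

By \eqref{eq:inliers} and Lemma~\ref{lem:cluster}, $\dim U\le1/\alpha$, and $\nu:=(\id-\mproj_U)\mus$ has norm at most $5\sqrt n$. The points $(\id-\mproj_U)X_i$ therefore satisfy Assumptions~\ref{assume:s} and~\ref{assume:norm} with $\nu$ in place of $\mus$. Since $\mus-\nu\in U$, Proposition~\ref{prop:filter} gives
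\[\norm{\mus-\mproj_W\mus}\le\dist(\nu,V)\le\frac{41}{\sqrt\alpha},\qquad\dim W\le\frac1\alpha+k\le\frac{102}\alpha.\]
By Assumption~\ref{assume:s}, the average of $\norm{\mproj_W(X_i-\mus)}^2$ over $i\in S$ is at most $\dim W$. Markov's inequality shows that at least $\alpha n/2$ of the points $\mproj_WX_i$ are within $15/\sqrt\alpha$ of $\mproj_W\mus$. By Lemma~\ref{lem:cluster}, some $\mu\in L\subset W$ is within $75/\sqrt\alpha$ of $\mproj_W\mus$. Hence $\norm{\mu-\mus}^2\le(75^2+41^2)/\alpha\le86^2/\alpha$.

\emph{Complexity guarantee.} Finding orthonormal bases of $U$ and $W$ and projecting the data costs $O(dk^2+ndk)=O(nd/\alpha)$. The rest is bounded by Lemma~\ref{lem:cluster} and Proposition~\ref{prop:filter}.
\end{proof}

Theorem~\ref{thm:informal} follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:csv}.

\section{The $k$-PCA guarantee}\label{sec:pca}

For completeness we prove Proposition~\ref{prop:pca}, by the standard argument (cf.\ \cite{HMT11,MM15}).

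\begin{proof}[Proof of Proposition~\ref{prop:pca}]
By rotational invariance, take $\mm$ diagonal and sorted, and write $\lambda:=\lambda_k(\mm)>0$. Let $\eta:=2d\cdot2^{-q/3}$, which we may assume is less than $1$. Let $\mg_1$ be the top $k\times k$ block of $\mg$, and set
\[\mj:=\mg\mg_1^{-1}=\begin{pmatrix}\id\\ \mj_2\end{pmatrix},\quad\text{so that }V=\Span(\mm^q\mj).\]
By Markov's inequality, $\norm{\mg}^2\le\Tr(\mg^\top\mg)\le2dk/\eta$ except with probability $\eta/2$. The norm of row $j$ of $\mg_1^{-1}$ is the reciprocal of the distance from column $j$ of $\mg_1$ to the span of the other columns. That distance is distributed as the absolute value of a standard normal variable, so it is below $\eta/(2k)$ with probability at most $\eta/(2k)$. Thus, with probability at least $1-\eta$,
\[\norm{\mj}^2\le\frac{2dk}\eta\cdot\frac{4k^3}{\eta^2}\le\Par{\frac{2d}\eta}^6=2^{2q}.\]

Let $v=\mm^qz$ be a unit vector, where $z=\mj y$. The first $k$ coordinates of $v$ show that $\lambda^q\norm{y}\le1$, so $\norm{z}\le(2/\lambda)^q$. Since $z^\top\mm^{2q}z=1$, Fact~\ref{fact:jensen} with exponents $2q$ and $2q+1$ gives
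\[v^\top\mm v=z^\top\mm^{2q+1}z\ge\norm{z}^{-1/q}\ge\lambda/2.\]

Let $u\perp V$ be a unit vector, and split $x:=\mm^qu$ into its first $k$ coordinates $x_1$ and the rest $x_2$. Then $\norm{x_2}\le\lambda^q$, and $\mj^\top x=0$ means that $x_1=-\mj_2^\top x_2$. So $\norm{x}^2\le(1+\norm{\mj_2}^2)\norm{x_2}^2=\norm{\mj}^2\norm{x_2}^2\le(2\lambda)^{2q}$. By Fact~\ref{fact:jensen}, $u^\top\mm u\le\norm{x}^{1/q}\le2\lambda$.
\end{proof}

\end{document}
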